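# A one-page proof that weakly stable triples are stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Stembridge's conjecture on the stability of Kronecker coefficients. Schur's lemma identifies the coefficients with the dimensions of joint eigenspaces of a compact group acting on an ordinary polynomial ring. Stability then follows by averaging one polynomial identity.

## 1. The theorem, earlier proofs, and what is new

Let $[\lambda]$ be the irreducible complex representation of $\mathfrak S_N$ indexed by the partition $\lambda$ of $N$. A *triple* means three partitions of the same size. Partitions and triples are added part by part. Since the representations $[\lambda]$ are self-dual, the Kronecker coefficient of a triple is
$$g(\lambda,\mu,\nu)=\dim\big([\lambda]\otimes[\mu]\otimes[\nu]\big)^{\mathfrak S_N}.$$

**Theorem.** *Let $a$ be a triple with $g(da)=1$ for all $d\ge1$. Then, for every triple $b$, the sequence $\big(g(b+da)\big)_{d\ge0}$ is non-decreasing and eventually constant.*

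This is the main theorem of Pelletier's paper [Pe, Theorem 1.2], "weakly stable implies stable", together with the known monotonicity. The other requirement in the definition of stability, $g(a)>0$, is part of the hypothesis.

### Earlier proofs

The case $a=((1),(1),(1))$ is Murnaghan's stability. Stembridge [St] conjectured the theorem and proved that stable triples are weakly stable. I know of three proofs of the theorem.

Paradan [Pa] uses "quantization commutes with reduction". Pelletier [Pe] uses the Borel–Weil theorem, the Hilbert–Mumford criterion, extension of invariant sections from the semistable locus, and Luna's slice theorem.

The first proof, and the simplest I know, is due to Sam and Snowden [SS]. It has four stages.

1. The Borel–Weil theorem makes $\bigoplus_d S_{d\alpha}V$ a finitely generated domain, and $\bigoplus_d S_{\lambda+d\alpha}V$ a finitely generated torsion-free module over it.
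2. These properties are carried over to Segre products of three such rings and modules.
3. They are carried over to invariants, using the finiteness theorems for reductive groups.
4. Under the hypothesis, the resulting ring is $\mathbb C[t]$. The resulting module, whose Hilbert function is $g(b+da)$, is then free of finite rank.

### What is new

The proof below enlarges the group so that each triple corresponds to a *one-dimensional character*, and works inside a single *polynomial ring*. There is then no ring or module structure to construct, and no finite generation or torsion-freeness to verify and transport. The only link needed with Kronecker coefficients is an equality of dimensions.

The proof uses no algebraic geometry, no Borel–Weil theorem or algebraic substitute such as Cartan multiplication, no Segre products, and no finiteness theorem for invariants or covariants. Its inputs are listed in Section 2. All of them are already needed, directly or through the theorems quoted, in [SS].

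Two ideas are borrowed. Encoding a partition by a chain of matrices is a device from quiver theory, used by Derksen and Weyman [DW] for Littlewood–Richardson coefficients and by Fei [F] in work on Kronecker coefficients. Averaging the coefficients of an ideal-membership relation is Hilbert's classical trick, which also underlies stage 3 above. The contribution here is to combine the two, so that the trick applies directly and the four stages are no longer needed. I have not seen this proof elsewhere, but I could not search the literature, and all attributions are from memory.

## 2. Textbook facts used

We use Schur's lemma, the invariant probability measure on a compact group, and Hilbert's basis theorem that $\mathbb C[x_1,\dots,x_s]$ is Noetherian.

We also use two basic facts about the Schur modules $S_\rho E$ of a finite-dimensional complex vector space $E$ [FH, §6.1 and §15.5]. Write $\ell(\rho)$ for the number of parts of $\rho$, and $(1^i)$ for the partition with $i$ parts equal to $1$.

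**(A)** The module $S_\rho\mathbb C^i$ is zero if $\ell(\rho)>i$. Those with $\ell(\rho)\le i$ are irreducible, pairwise non-isomorphic representations of the unitary group $U(i)$, and they satisfy
$$S_\rho\mathbb C^i\otimes{\det}^m\cong S_{\rho+m(1^i)}\mathbb C^i\qquad(m\ge0).$$

**(B)** Schur–Weyl duality: $E^{\otimes N}\cong\bigoplus_{|\rho|=N}S_\rho E\otimes[\rho]$.

Taking $\mathfrak S_N$-invariants in $(A\otimes B^*)^{\otimes N}$ and $(A\otimes B\otimes C)^{\otimes N}$, and summing over $N$, turns (B) into the usual Cauchy formulas:
$$\operatorname{Sym}(A\otimes B^*)\cong\bigoplus_\rho S_\rho A\otimes(S_\rho B)^*,\tag{1}$$
$$\operatorname{Sym}(A\otimes B\otimes C)\cong\bigoplus_{(\rho,\sigma,\tau)}\big(S_\rho A\otimes S_\sigma B\otimes S_\tau C\big)^{\oplus g(\rho,\sigma,\tau)}.\tag{2}$$

## 3. Proof of the theorem

Fix $n\ge1$ such that the six partitions in $a$ and $b$ have at most $n$ parts. From now on all partitions have at most $n$ parts and are padded with zeros. Put
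$$E_i=\mathbb C^i,\qquad L=U(1)\times\dots\times U(n),\qquad Q=\bigoplus_{i=1}^{n-1}E_i\otimes E_{i+1}^*,$$
where $L$ acts on $E_i$ through $U(i)$. The compact group $K=L^3$ acts on the polynomial ring
$$P=\operatorname{Sym}\big(Q\oplus Q\oplus Q\oplus(E_n\otimes E_n\otimes E_n)\big)$$
by degree-preserving automorphisms: the $j$-th copy of $L$ acts on the $j$-th copy of $Q$ and on the $j$-th tensor factor $E_n$.

A partition $\lambda$ defines a character of $L$,
$$\chi_\lambda(u_1,\dots,u_n)=\prod_{i=1}^n(\det u_i)^{\lambda_i-\lambda_{i+1}}.$$
A triple $c=(\lambda,\mu,\nu)$ defines the character $\chi_c=\chi_\lambda\otimes\chi_\mu\otimes\chi_\nu$ of $K$ and the eigenspace
$$P_c=\{p\in P:\ k\cdot p=\chi_c(k)\,p\ \text{ for all }k\in K\}.$$
Since $\chi_{c+c'}=\chi_c\chi_{c'}$, we have $P_cP_{c'}\subseteq P_{c+c'}$.

### Step 1: $\dim P_c=g(c)$ for every triple $c$

Consider the representations $T_\rho=\operatorname{Sym}(Q)\otimes S_\rho E_n$ of $L$. By (2),
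$$P\cong\bigoplus_{(\rho,\sigma,\tau)}\big(T_\rho\otimes T_\sigma\otimes T_\tau\big)^{\oplus g(\rho,\sigma,\tau)},$$
with one copy of $L$ acting on each tensor factor. So it suffices to show that $\chi_\lambda$ occurs in $T_\rho$ once if $\rho=\lambda$, and not at all otherwise.

Apply (1) to each summand of $Q$, and collect the factors involving the same space $E_i$. This gives
$$T_\rho\cong\bigoplus\ \bigotimes_{i=1}^n\Big((S_{\rho^{i-1}}E_i)^*\otimes S_{\rho^i}E_i\Big),$$
where the sum is over all sequences of partitions $\varnothing=\rho^0,\rho^1,\dots,\rho^n=\rho$ with $\ell(\rho^i)\le i$.

Only $U(i)$ acts on the $i$-th factor. By (A) and Schur's lemma, $\det^{\lambda_i-\lambda_{i+1}}$ occurs in that factor once if
$$\rho^i=\rho^{i-1}+(\lambda_i-\lambda_{i+1})(1^i),$$
and not at all otherwise. Starting from $\rho^0=\varnothing$, these equations have the unique solution
$$\rho^i=(\lambda_1-\lambda_{i+1},\dots,\lambda_i-\lambda_{i+1}).$$
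It ends at $\rho^n=\lambda$, as required.

### Step 2: $\dim P_{b+da}$ is non-decreasing and bounded

By Step 1 and the hypothesis, $\dim P_{ea}=1$ for all $e\ge1$. Multiplication by a nonzero $f\in P_a$ embeds $P_{b+da}$ in $P_{b+(d+1)a}$, so the sequence is non-decreasing.

Let $I$ be the ideal of $P$ generated by all the spaces $P_{b+da}$, $d\ge0$. By Hilbert's basis theorem, finitely many of these generators suffice:
$$I=(h_1,\dots,h_r),\qquad h_j\in P_{b+d_ja}.$$
Let $d$ exceed every $d_j$, and let $h\in P_{b+da}$. Write $h=\sum_jq_jh_j$ with $q_j\in P$. Apply $k\in K$ to this identity, divide by $\chi_{b+da}(k)$, and integrate over $K$. We get
$$h=\sum_{j=1}^r\tilde q_j\,h_j,\qquad\text{where}\quad\tilde q_j=\int_K\chi_{(d-d_j)a}(k)^{-1}\,(k\cdot q_j)\,dk.$$
Each integral is taken in a finite-dimensional space, because $K$ preserves degrees. Invariance of the measure gives $\tilde q_j\in P_{(d-d_j)a}$. Therefore
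$$P_{b+da}=\sum_{j=1}^rP_{(d-d_j)a}\,h_j.\tag{3}$$
Each summand has dimension at most $1$, so $\dim P_{b+da}\le r$.

Thus $g(b+da)=\dim P_{b+da}$ is a bounded non-decreasing sequence of integers, and so it is eventually constant. $\blacksquare$

## 4. Remarks

These are not needed for the proof.

**Murnaghan's case.** For $n=2$, the variables of $P$ are the entries of a $2\times2\times2$ tensor $(t_{ijk})$ and of three covectors $x,y,z$. For $a=((1),(1),(1))$, the polynomial $f$ is $\sum t_{ijk}x_iy_jz_k$.

**Where stabilisation starts.** The sequence is constant for $d\ge D$ if and only if $I$ is generated by the spaces $P_{b+da}$ with $d\le D$. Indeed, constancy is equivalent to
$$P_{b+da}=f^{d-D}P_{b+Da}\qquad\text{for all }d>D.$$
This equality clearly implies the statement about $I$. Conversely, if all $d_j\le D$, it follows from (3) and $P_{ea}=\mathbb Cf^e$. Pelletier's geometric criterion for the threshold, and his numerical bounds for two particular triples, are separate results that I do not reprove here.

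**Other multiplicities.** The space $E_n\otimes E_n\otimes E_n$ entered only through (2). It can be replaced by any polynomial representation $W$ of a product of unitary groups such that $\operatorname{Sym}W$ has finite multiplicities. With one chain $Q$ attached to each factor of the group, the same two steps prove the theorem for those multiplicities. For example, $W=A\otimes S_\mu B$ has
$$\operatorname{Sym}W\cong\bigoplus_\lambda S_\lambda A\otimes S_\lambda(S_\mu B),$$
which gives the stability theorem for plethysm coefficients [Pe, Theorem 4.5].
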